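\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\sH}{\mathsf H}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[An energy-conserving scheme for polyconvex thermoelasticity]
{An energy-conserving variational scheme for polyconvex thermoelasticity without interpenetration of matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

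\begin{abstract}
We construct a variational time discretization of three-dimensional adiabatic thermoelasticity with polyconvex internal energy. For every time step it conserves total energy and produces entropy pointwise. Along subsequences it converges to global measure-valued solutions. The energy is allowed to blow up as $\det F\to0^+$. In that case the discrete and limiting deformations have positive Jacobian and are bijective almost everywhere, and the momentum balance holds in spatial form. Under strict polyconvexity we prove weak--strong uniqueness and a sharp first-order error estimate, for singular energies as well.
\end{abstract}

\maketitle

\section{Introduction}

Smooth adiabatic motions of a thermoelastic body with internal energy $e(F,\eta)$ and heat supply $r$ satisfy
\begin{equation}\label{sys}
F=\nabla y,\qquad v=\partial_ty,\qquad \partial_tv=\dv S(F,\eta),\qquad \partial_t\eta=\frac r{\theta(F,\eta)},
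\end{equation}
where $S=\partial_Fe$ and $\theta=\partial_\eta e$. For nonsmooth motions, thermodynamics requires that energy be balanced and that $\partial_t\eta\ge r/\theta$. The energy is \emph{polyconvex} if $e(F,\eta)=\hat e(\Phi(F),\eta)$, where $\Phi(F)=(F,\cof F,\det F)$ and $\hat e(\cdot,\eta)$ is convex.

\subsection*{Known results}
Demoulini, Stuart and Tzavaras \cite{DST01} constructed measure-valued solutions of isothermal polyconvex elastodynamics by a variational scheme. Christoforou, Galanopoulou and Tzavaras \cite{CGT} extended the scheme to \eqref{sys}. They assume that $\hat e$ is finite and uniformly convex, with polynomial growth of order $p\ge4$ in $F$ and $q\ge2$ in $\cof F$, and that $\theta$ is bounded away from zero. Their solutions satisfy an entropy \emph{identity} and an energy \emph{inequality}. They state as an open problem the construction of a variational scheme that balances the energy and increases the entropy.

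Koumatos, Tzavaras and Vikelis \cite{KTV} have recently solved this problem when $e$ is uniformly \emph{convex in $F$} with quadratic growth, $\theta\ge\theta_0>0$ and $r\ge0$. They leave polyconvex energies to future work.

Weak--strong uniqueness for measure-valued solutions is proved in \cite{DST12,CGT19}. For the isothermal scheme of \cite{DST01} with $p\ge6$, Miroshnikov and Tzavaras \cite{MT14} bound the squared $L^2$ error by $Ch$, where $h$ is the time step. This is convergence of order $1/2$.

All these results exclude the physical requirement that $e\to\infty$ as $\det F\to0^+$. Variational schemes that allow it are known for radial motions \cite{MT12} and for energies containing higher gradients \cite{BKS,CS}. In \cite{CS} first-order convergence is proved when the highest-order term of the equation is linear.

\subsection*{New results}
\begin{enumerate}
\item We solve the problem of \cite{CGT} for polyconvex energies (Theorem \ref{T1}). We need only $p\ge2$ and $q\ge3/2$. We need neither strict convexity nor a polynomial upper bound, and for $r\ge0$ we need no uniform lower bound on $\theta$.
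\item The same theorem covers energies that blow up as $\det F\to0^+$, without symmetry or higher gradients. The deformations are then orientation preserving and almost everywhere bijective at all times.
\item Weak--strong uniqueness holds for these solutions, including the singular case (Theorem \ref{T2}).
\item The scheme converges to a smooth solution with $L^2$ error $O(h)$, and this order is sharp (Theorem \ref{T3}).
\end{enumerate}
To our knowledge, (2)--(4) are new even for isothermal polyconvex elastodynamics.

As in \cite{CGT,KTV}, the solutions are periodic and measure-valued, and the energy law is integrated in space and contains a concentration measure. For singular energies the Piola stress is not known to be integrable. We then obtain the momentum balance in spatial form, with a defect controlled by that measure.

\subsection*{Method and credit}
The schemes of \cite{DST01,CGT} treat the minors as independent unknowns and linearize their evolution, so the iterates lose the constraint that links them to $\nabla y$. We minimize the nonconvex energy itself. We replace the convexity inequality by an exact identity, obtained from De Giorgi's variational interpolation \cite[Ch.~3]{AGS}. The main point is to update the velocity by the force \emph{integrated along this interpolation}. The mechanical energy lost in one step then has an explicit nonnegative density. We return this density as heat, as is done in the convex case in \cite{KTV}.

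Our functional is related to the two-scale functionals of \cite{BKS,CS}. The treatment of singular energies by outer variations is due to Ball \cite{B02}. Defects dominated by the energy defect appear in \cite{FGSW}. The stability proofs use the relative energy method \cite{D79} with a G\aa rding inequality, as in \cite{KS}. We add a correction term that makes the method compatible with outer variations.

\section{Hypotheses, scheme and theorems}

Let $\T=\R^3/\mathbb Z^3$, $Q=\T\times(0,T)$ with $T>0$ arbitrary, and $\M=\R^{3\times3}$. An integral without a domain is over $\T$, and $\|\cdot\|$ is the norm of $L^2(\T)$. Fix a mean deformation gradient $A\in\M$ and put
\[
\cY=\{y:\ y-Ax\in H^1(\T;\R^3)\}.
\]
We treat a regular case (R) and a singular case (S).
\begin{itemize}
\item[(R)] $\mathcal O=\M$ and $\hat{\mathcal O}=\M\times\M\times\R$.
\item[(S)] $\mathcal O=\{\det F>0\}$ and $\hat{\mathcal O}=\M\times\M\times(0,\infty)$. Here $\det A>0$, and each $y\in\cY$ induces a map from $\T$ to $\T_A=\R^3/A\mathbb Z^3$.
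\end{itemize}
Write $U=(F,\eta)\in\cU=\mathcal O\times[0,\infty)$ and $I(v,U)=\frac12|v|^2+e(U)$. The data are $y^0\in\cY$, $v^0\in L^2$ and a measurable $\eta^0\ge0$, with finite energy. Put
\[
E(t)=\int I(v^0,\nabla y^0,\eta^0)+\int_0^t\!\!\int r .
\]
We assume the following throughout.
\begin{itemize}
\item[(H1)] $e(F,\eta)=\hat e(\Phi(F),\eta)$, where $0\le\hat e\in C^1(\hat{\mathcal O}\times[0,\infty))$ and $\hat e(\cdot,\eta)$ is convex. In case (S), the extension of $\hat e$ by $+\infty$ to $\R^{19}\times[0,\infty)$ is continuous with values in $[0,\infty]$.
\item[(H2)] $e\ge c\,(1+|F|^p+|\cof F|^q+|\det F|^\rho+\eta^\ell)$, with $c>0$, $p\ge2$, $q\ge\frac32$ and $\rho,\ell>1$.
\item[(H3)] $0<\theta\le Ce$.
\item[(H4)] In case (R), $|S|/e\to0$ as $|U|\to\infty$. In case (S), $|SF^T|\le Ce$.
\item[(H5)] $r\in L^1(Q)$. Either $r\ge0$, or there is $\underline\theta>0$ with $\theta\ge\underline\theta$ on $\cU$ and $\eta^0\ge\underline\theta^{-1}\int_0^Tr^-dt$.
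\end{itemize}
By (H1) and (H2), the sublevel sets of $e$ are compact in $\cU$. The last condition in (H5) prevents cooling from driving $\eta$ out of the domain of $e$. For Theorems \ref{T2} and \ref{T3} only, we add strict polyconvexity in the following form.
\begin{itemize}
\item[(H6)] $\hat e\in C^3$, and on each compact subset of $\hat{\mathcal O}\times[0,\infty)$ there is $c>0$ such that $D^2\hat e[\Xi,\Xi]\ge c(|G|^2+\sigma^2)$ for all $\Xi=(G,Z,w,\sigma)\in\M\times\M\times\R\times\R$.
\end{itemize}

After adding a constant to $e$, the constitutive hypotheses of \cite{CGT} imply (H1)--(H4) and (H6) in case (R). An example in case (S) is the frame-indifferent energy
\[
e=|F|^2+|\cof F|^2+(\det F)^2+\exp(\eta)\,(\det F)^{-\kappa},\qquad\kappa>0 .
\]
Isothermal elastodynamics with stored energy $e_0$ is included by taking $e=e_0(F)+\eta+\eta^2$, $r=0$ and $\eta^0=0$. Finally, if $e$ is convex in $F$ in case (R), one may take $\Phi(F)=F$ and delete the cofactor and determinant from the hypotheses and proofs. This covers the three-dimensional setting of \cite{KTV}.

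\subsection*{The scheme}
Let $h=T/N$, $t_j=jh$ and $r^j=\frac1h\int_{t_j}^{t_{j+1}}r\,dt$. Suppose $(y^j,v^j,\eta^j)$ is given.

\emph{Mechanical step.} For each $s\in(0,h]$ choose, measurably in $s$, a minimizer $y_s\in\cY$ of
\begin{equation}\label{J}
J_s(y)=\int\Big( e(\nabla y,\eta^j)+\frac{|y-y^j-sv^j|^2}{4sh}+\frac{h\,|\nabla y-\nabla y^j|^2}{4s}\Big).
\end{equation}
Subscripts refer to the parameter $s$ within step $j$, and $y_0=y^j$. Put $U_s=(\nabla y_s,\eta^j)$. Define $\omega_s=(a_s,B_s)$ and $v_s$ by
\begin{equation}\label{kin}
y_s=y^j+sv^j+2sh\,a_s,\qquad \nabla y_s=\nabla y^j+2sB_s,\qquad v_s=v^j+\int_0^sa_\sigma\,d\sigma .
\end{equation}
Set $y^{j+1}=y_h$ and $v^{j+1}=v_h$.

\emph{Heating step.} Define the quadratic form
\begin{equation}\label{d}
d_s[\omega]=sh|\omega_s|^2+h\int_0^s|\omega_\sigma|^2d\sigma-\frac12\Big|\int_0^sa_\sigma d\sigma\Big|^2
\ \ge\ sh|\omega_s|^2+\frac h2\int_0^s|\omega_\sigma|^2d\sigma .
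\end{equation}
The inequality is Cauchy--Schwarz. Put $d^j=d_h[\omega]$ and define $\eta^{j+1}$ pointwise by
\begin{equation}\label{heat}
e(\nabla y^{j+1},\eta^{j+1})=e(\nabla y^{j+1},\eta^j)+d^j+hr^j .
\end{equation}
We write $W^j=(v^j,\nabla y^j,\eta^j)$ and
\[
\theta^j=\int_0^1\theta\big(\nabla y^{j+1},(1-\tau)\eta^j+\tau\eta^{j+1}\big)\,d\tau .
\]

\begin{definition}
A \emph{measure-valued solution} is a triple $(y,\nu,\gamma)$ of the following kind. The motion satisfies $y-Ax\in W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;W^{1,p})$ and $y(0)=y^0$. The Young measure $\nu=(\nu_{x,t})$ consists of probability measures on $\R^3\times\cU$. The family $(\gamma_t)$ is weak-$*$ measurable and consists of nonnegative measures on $\T$. Write $\av{\cdot}$ for the $\nu$-average in the variables $(v,F,\eta)$, and $\cD(t)=\gamma_t(\T)$. We require:
\begin{itemize}
\item[(a)] $\av v=\partial_ty$ and $\av{\Phi(F)}=\Phi(\nabla y)$ a.e.
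\item[(b)] $\int\av I(t)+\cD(t)=E(t)$ for a.e.\ $t$.
\item[(c)] $\av{r/\theta}\in L^1(Q)$, and for all $0\le\zeta\in C^1_c(\T\times[0,T))$,
\[
-\int_Q\av\eta\,\partial_t\zeta-\int\eta^0\zeta(\cdot,0)\ \ge\ \int_Q\av{r/\theta}\,\zeta .
\]
\item[(d)] In case (R), for all $\varphi\in C_c^1(\T\times[0,T);\R^3)$,
\[
\int v^0\cdot\varphi(\cdot,0)+\int_Q\big(\av v\cdot\partial_t\varphi-\av S:\nabla\varphi\big)=0 .
\]
In case (S), there is $K$ such that for all $\varphi\in C_c^1(\T_A\times[0,T);\R^3)$,
\begin{multline*}
\Big|\int v^0\cdot\varphi(y^0,0)+\int_Q\Big(\av v\cdot(\partial_t\varphi)(y,t)+\av{v\otimes v-SF^T}:(\nabla\varphi)(y,t)\Big)\Big|\\
\le K\int_0^T\|\nabla\varphi(\cdot,t)\|_\infty\,\cD(t)\,dt .
\end{multline*}
\end{itemize}
\end{definition}

When $\nu$ is a Dirac mass and $\gamma=0$, the last condition is the weak Eulerian momentum balance with Cauchy stress $SF^T/\det F$, pulled back by $y$.

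\begin{theorem}\label{T1}
Assume \textup{(H1)--(H5)}.
\begin{enumerate}
\item[(i)] The scheme is solvable for every $h=T/N$. For every choice of minimizers,
\begin{equation}\label{laws}
\int I(W^j)=E(t_j),\qquad \int v^j=\int v^0,\qquad
\frac{\eta^{j+1}-\eta^j}h=\frac{r^j}{\theta^j}+\frac{d^j}{h\theta^j}\ge\frac{r^j}{\theta^j}\quad\text{a.e.}
\end{equation}
\item[(ii)] Let $\mathbf W_h=W^{j+1}$ on $(t_j,t_{j+1}]$. Every sequence $h\to0$ has a subsequence along which $\mathbf W_h$ generates the Young measure of a measure-valued solution $(y,\nu,\gamma)$. Moreover, $\gamma$ is exactly the concentration measure of the discrete energy:
\[
I(\mathbf W_h)\,dx\,dt\ \overset*\rightharpoonup\ \av I\,dx\,dt+\gamma_t(dx)\,dt .
\]
\item[(iii)] In case \textup{(S)}, every $y^j$ and every $y(\cdot,t)$, $0\le t\le T$, has positive Jacobian a.e.\ and is a bijection from $\T$ to $\T_A$ up to null sets.
\end{enumerate}
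\end{theorem}

A \emph{classical solution} is a solution $(\bar y,\bar\eta)$ of \eqref{sys} on $\T\times[0,T]$ with $\bar y-Ax\in C^3$, $\bar\eta\in C^1$ and $\bar U=(\nabla\bar y,\bar\eta)\in\cU$. We write $\bar v=\partial_t\bar y$. For a function $f$ put $f(P|\bar P)=f(P)-f(\bar P)-Df(\bar P)[P-\bar P]$, and let
\[
\sH(U|\bar U)=\hat e\big(\Phi(F),\eta\,\big|\,\Phi(\bar F),\bar\eta\big).
\]

\begin{theorem}\label{T2}
Assume \textup{(H1)--(H6)}. Let $(y,\nu,\gamma)$ be any measure-valued solution, and let $(\bar y,\bar\eta)$ be a classical solution with the same $A$ and $r$. Put
\[
X(t)=\int\Big(\av{|v-\bar v|^2+\sH(U|\bar U)}+|y-\bar y|^2\Big),
\]
with $X(0)$ computed from the data. Then $X(t)+\cD(t)\le CX(0)$ for a.e.\ $t$. The constant depends only on $\hat e$, $T$, $K$, $\max E$ and the classical solution. If the data agree, then $y=\bar y$, $\nu=\delta_{(\bar v,\bar U)}$ and $\gamma=0$.
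\end{theorem}

\begin{theorem}\label{T3}
Assume \textup{(H1)--(H6)}. Let $(\bar y,\bar\eta)\in C^4\times C^2$ be a classical solution with data $(y^0,v^0,\eta^0)$, and let $\ell_*=\min(\ell,2)$. For all small $h$ and every choice of minimizers,
\[
\max_{0\le j\le N}\Big(\|v^j-\bar v(t_j)\|+\|y^j-\bar y(t_j)\|_{H^1}+\|\eta^j-\bar\eta(t_j)\|_{L^{\ell_*}}\Big)\le Ch .
\]
If $r=0$ and $\nabla\bar y(T)\ne\nabla\bar y(0)$, the left side is also at least $ch$ for some $c>0$.
\end{theorem}

\section{The discrete problem}

\subsection*{Minors}
For $y\in H^1_{\rm loc}(\R^3;\R^3)$, mollification gives
\begin{equation}\label{cof}
(\cof\nabla y)_{i\alpha}=\tfrac12\epsilon_{ikl}\epsilon_{\alpha\beta\mu}\,\partial_\beta(y_k\partial_\mu y_l).
\end{equation}
We use the following theorem of M\"uller, Qi and Yan \cite{MQY}. If also $\cof\nabla y\in L^{3/2}_{\rm loc}$, and $g\in C^1(\R^3;\R^3)$ has bounded gradient, then in distributions
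\begin{equation}\label{MQY}
\dv\big((\cof\nabla y)^Tg(y)\big)=(\dv g)(y)\,\det\nabla y .
\end{equation}
We also use the expansions
\begin{equation}\label{exp}
\begin{aligned}
\cof(\bar F+G)&=\cof\bar F+D\cof(\bar F)[G]+\cof G,\\
\det(\bar F+G)&=\det\bar F+\cof\bar F:G+\bar F:\cof G+\det G .
\end{aligned}
\end{equation}

\begin{lemma}\label{Lmin}
Let $\eta\ge0$ be measurable.
\begin{enumerate}
\item[(i)] Suppose $y_n\in\cY$, $y_n\to y$ in $L^2$ and $\sup_n\int e(\nabla y_n,\eta)<\infty$. Then $\Phi(\nabla y_n)\rightharpoonup\Phi(\nabla y)$ in $L^1$ and $\int e(\nabla y,\eta)\le\liminf\int e(\nabla y_n,\eta)$.
\item[(ii)] In case \textup{(S)}, if $y\in\cY$ and $\int e(\nabla y,\eta)<\infty$, then $\det\nabla y>0$ a.e.\ and $y:\T\to\T_A$ is a bijection up to null sets.
\end{enumerate}
\end{lemma}

\begin{proof}
These are standard arguments \cite{B77,MQY}.

(i) By (H2), $\Phi(\nabla y_n)$ is bounded in $L^2\times L^{3/2}\times L^\rho$, and hence $y_n\to y$ in $L^3$. Formula \eqref{cof} identifies the weak limit of the cofactors. Then \eqref{MQY} with $g(y)=y$ identifies that of the determinants. The functional $\xi\mapsto\int\hat e(\xi,\eta)$ is convex, and lower semicontinuous on $L^1$ by Fatou's lemma. It is therefore weakly lower semicontinuous.

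(ii) Finite energy gives $\det\nabla y>0$ a.e. Apply \eqref{exp} with $\bar F=A$, and apply \eqref{cof} and \eqref{MQY} to $y-Ax$. This gives $\int\det\nabla y=\det A$. Every smooth $f$ on $\T_A$ is a constant plus the divergence of a smooth periodic field. Hence \eqref{MQY} gives
\[
\int f(y)\det\nabla y=\int_{\T_A}f .
\]
By the area formula for Sobolev maps \cite{H}, the left side equals $\int_{\T_A}fn$ for every Borel $f\ge0$, where $n$ counts preimages in a fixed set of full measure. Thus $n=1$ a.e. Since $\det\nabla y>0$, the same formula shows that preimages of null sets are null.
\end{proof}

\subsection*{The mechanical step}
For $\omega=(a,B)$ and $\phi\in H^1(\T;\R^3)$ write
\[
\{\omega,\phi\}=\int(a\cdot\phi+hB:\nabla\phi).
\]
We also need the quadratic form
\begin{equation}\label{P}
\begin{aligned}
P_s[v,\omega]&=sh|\omega_s|^2+\int_0^s\big(a_\sigma\cdot v+h|\omega_\sigma|^2\big)d\sigma\\
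&=\tfrac12\Big|v+\int_0^sa_\sigma d\sigma\Big|^2-\tfrac12|v|^2+d_s[\omega].
\end{aligned}
\end{equation}

\begin{lemma}\label{Lstep}
Suppose $\int I(W^j)<\infty$. Then a measurable family of minimizers of \eqref{J} exists. For every such family, $\omega\in L^2(\T\times(0,h))$, and for every $s\in(0,h]$,
\begin{equation}\label{id}
\int\big(I(v_s,U_s)+d_s[\omega]\big)=\int I(W^j).
\end{equation}
Moreover,
\begin{equation}\label{EL}
\{\omega_s,\phi\}+\int S(U_s):\nabla\phi=0 .
\end{equation}
In case \textup{(R)} this holds for all $\phi\in C^1(\T;\R^3)$. In case \textup{(S)} it holds for all $\phi=\varphi\circ y_s$ with $\varphi\in C^1(\T_A;\R^3)$.
\end{lemma}

\begin{proof}
\emph{Existence.} We have
\begin{equation}\label{mup}
m(s):=\inf J_s\le J_s(y^j)=\int e(U_0)+\frac s{4h}\|v^j\|^2 .
\end{equation}
Minimizing sequences are bounded in $H^1$, so minimizers exist by Lemma \ref{Lmin}(i). For the same reason, for each $\eps>0$ the set of pairs $(s,y)$ with $s\in[\eps,h]$ and $y$ minimizing $J_s$ is compact in $\R\times L^2$. The Kuratowski--Ryll-Nardzewski theorem gives a Borel selection. By Pettis' theorem it is also measurable with values in $H^1$.

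\emph{The energy identity.} By \eqref{mup}, $y_s\to y^j$ in $L^2$ as $s\to0$. Lower semicontinuity and \eqref{mup} then give $m(0+)=\int e(U_0)$.

We have $m(s')\le J_{s'}(y_s)$, with equality at $s'=s$, and the $y_s$ are bounded in $H^1$. Hence $m$ is locally Lipschitz on $(0,h]$, and at each interior point of differentiability
\[
m'(s)=(\partial_sJ_s)(y_s)=-\int\big(a_s\cdot v^j+h|\omega_s|^2\big)\le\frac{\|v^j\|^2}{2h}-\frac h2\|\omega_s\|^2 .
\]
Integrate over $(\eps,s)$ and let $\eps\to0$. The inequality shows that $\omega\in L^2$. Since $m(s)=\int(e(U_s)+sh|\omega_s|^2)$, the equality gives
\begin{equation}\label{id2}
\int\big(e(U_s)+P_s[v^j,\omega]\big)=\int e(U_0).
\end{equation}
By \eqref{P}, this is \eqref{id}.

\emph{The Euler--Lagrange equation.} Put $F_\eps=\nabla(y_s+\eps\phi)$. We claim that, for small $|\eps|$,
\[
|\partial_\eps e(F_\eps,\eta^j)|\le Ce(F_\eps,\eta^j).
\]
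In case (R) this follows from $|S|\le Ce$. In case (S), $F_\eps=(\mathrm{Id}+\eps L)\nabla y_s\in\mathcal O$ with $L=(\nabla\varphi)(y_s)$ bounded, and
\[
\partial_\eps e(F_\eps,\eta^j)=S(F_\eps,\eta^j)F_\eps^T:L(\mathrm{Id}+\eps L)^{-1},
\]
so (H4) applies. By Gronwall's inequality, the derivative is dominated by $Ce(U_s)\in L^1$. We may therefore differentiate $J_s(y_s+\eps\phi)$ at $\eps=0$ under the integral, which gives \eqref{EL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(i)]
We argue by induction on $j$. The function $e(F,\cdot)$ is continuous, strictly increasing and unbounded. If $r\ge0$, then \eqref{heat} has a unique solution $\eta^{j+1}\ge\eta^j$, and it is measurable.

In the second alternative of (H5), assume inductively that $\eta^j\ge\underline\theta^{-1}\int_{t_j}^Tr^-dt$. The right side of \eqref{heat} is at least
\[
e\Big(\nabla y^{j+1},\ \eta^j-\underline\theta^{-1}\int_{t_j}^{t_{j+1}}r^-dt\Big).
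\]
So \eqref{heat} is again uniquely solvable, and the inductive bound is preserved.

Adding \eqref{id} at $s=h$ to the integral of \eqref{heat} gives the energy law. Constant test functions in \eqref{EL} give $\int a_s=0$, hence the momentum law. Finally, \eqref{heat} says that $\theta^j(\eta^{j+1}-\eta^j)=d^j+hr^j$.
\end{proof}

\section{Passage to the limit}

We prove Theorem \ref{T1}(ii) and (iii). Through $t=t_j+s$, we regard every quantity of step $j$, such as $v_s$, $\omega_s$, $d^j$ or $W^{j+1}$, as a function on $Q$ depending on $h$. Let $\check y$ and $\check\eta$ be the piecewise affine interpolants of $y^j$ and $\eta^j$. Constants are independent of $h$.

\subsection*{Step 1: the interpolants are close}
By \eqref{laws} and \eqref{id}, the functions $I(W^{j+1})$, $I(v_s,U_s)$ and $d^j$ are bounded in $L^1(\T)$, uniformly in $j$ and $s$. By (H3) and the monotonicity of $e$ in $\eta$, so is $\theta^j$.

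Sum the entropy identity in \eqref{laws} over $j$. We have $\int\eta^N\le C$, and (H5) bounds the contribution of $(r^j)^-$. Therefore
\begin{equation}\label{ent}
\sum_j\int|\eta^{j+1}-\eta^j|\le\sum_j\int\frac{d^j+h|r^j|}{\theta^j}\le C .
\end{equation}
It follows that
\begin{equation}\label{sqrtd}
\int_Q\sqrt{d^j}\le\Big(\int_Q\frac{d^j}{\theta^j}\Big)^{1/2}\Big(\int_Q\theta^j\Big)^{1/2}\le C\sqrt h .
\end{equation}
By \eqref{d} and \eqref{kin}, pointwise in $x$,
\begin{equation}\label{inc}
\frac1h\int_0^h|h\omega_s|^2ds\le2d^j,\qquad
|h\omega_h|+|v_s-v^j|+|\partial_t\check y-v^j|\le C\sqrt{d^j},
\end{equation}
and $|\nabla y_s-\nabla y^j|\le2|h\omega_s|$. Consequently
\begin{equation}\label{close}
h\omega_s,\quad (v_s,U_s)-\mathbf W_h,\quad \partial_t\check y-v^{j+1},\quad\check\eta-\eta^{j+1}\quad\text{tend to $0$ in }L^1(Q).
\end{equation}
Also $y_s-\check y=2sh(a_s-a_h)\to0$ in $L^2(Q)$.

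\subsection*{Step 2: compactness}
The functions $\check y-Ax$ are bounded in $W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;W^{1,p})$. By the Arzel\`a--Ascoli theorem, along a subsequence $\check y\to y$ in $C([0,T];L^2)$. The limit has the required regularity and $y(0)=y^0$.

The function $I$ has compact sublevel sets in $\R^3\times\cU$, so the sequence $\mathbf W_h$ is tight there. By the fundamental theorem on Young measures \cite{B89}, a further subsequence generates a Young measure $\nu$ consisting of probability measures on $\R^3\times\cU$.

For a Carath\'eodory function $f(x,t,v,U)$, write $f_h\approx f$ if $f_h-f(\cdot,\mathbf W_h)\to0$ in measure on $Q$. Truncating at levels $\pm k$ and letting $k\to\infty$ gives the usual inequality
\begin{equation}\label{Fatou}
f_h\approx f\ \text{ and }\ (f_h^-)\text{ equi-integrable}\quad\Longrightarrow\quad\liminf\int_Qf_h\ge\int_Q\av f .
\end{equation}
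If $(f_h)$ itself is equi-integrable, it follows that $f_h\rightharpoonup\av f$ in $L^1(Q)$. By tightness and uniform continuity on compact sets, the relation $\approx$ is not affected when $\mathbf W_h$ is replaced inside a continuous function by one of the nearby interpolants in \eqref{close}.

\subsection*{Step 3: kinematics, energy and entropy}
The sequence $\partial_t\check y\approx v$ is bounded in $L^2(Q)$, so $\partial_ty=\av v$. For each fixed $t$ we have $y^{j+1}\to y(t)$ in $L^2$ and $\int e(\nabla y^{j+1},0)\le C$. Lemma \ref{Lmin}(i) gives
\[
\Phi(\nabla y^{j+1})\rightharpoonup\Phi(\nabla y(t)),\qquad\int e(\nabla y(t),0)\le C .
\]
The minors are equi-integrable by (H2), so (a) follows. Part (iii) of the theorem follows from Lemma \ref{Lmin}(ii).

By the energy law, along a subsequence $I(\mathbf W_h)\,dx\,dt\overset*\rightharpoonup\mu_t(dx)\,dt$ with $\mu_t(\T)=E(t)$. By \eqref{Fatou}, $\gamma_t:=\mu_t-\av I\,dx$ is nonnegative. This proves (b) and the stated characterization of $\gamma$.

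We have $\partial_t\check\eta\ge r^j/\theta^j$ and $\check\eta\rightharpoonup\av\eta$. Since $r^j\to r$ in $L^1(Q)$, we have $r^j/\theta^j\approx r/\theta$. The negative parts are equi-integrable by (H5). Now \eqref{Fatou} and \eqref{ent} give (c).

\subsection*{Step 4: momentum}
The function $t\mapsto v_s$ belongs to $H^1(0,T;L^2)$, starts at $v^0$, and has derivative $a_s$.

In case (R), \eqref{EL} reads $\partial_tv_s=\dv(S(U_s)+hB_s)$. Here $hB_s\to0$ in $L^1(Q)$, and $S(U_s)\approx S$ is equi-integrable by (H4). This gives (d).

In case (S), fix $\varphi$ and put $\chi(t)=\|\nabla\varphi(\cdot,t)\|_\infty$, a continuous function. Use $\varphi(y_s,t)$ in \eqref{EL}, add and subtract $a_s\cdot\varphi(\check y,t)$, and integrate by parts in time. We get
\begin{equation}\label{dm}
\int v^0\cdot\varphi(y^0,0)+\int_Qv_s\cdot(\partial_t\varphi)(\check y,t)+\int_Qf_h=0,
\end{equation}
where
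\begin{align*}
f_h={}&(v_s\otimes\partial_t\check y):(\nabla\varphi)(\check y,t)-(S(U_s)+hB_s)(\nabla y_s)^T:(\nabla\varphi)(y_s,t)\\
&-a_s\cdot\big(\varphi(y_s,t)-\varphi(\check y,t)\big).
\end{align*}
The second term of \eqref{dm} converges to $\int_Q\av v\cdot(\partial_t\varphi)(y,t)$. In particular $\int_Qf_h$ converges.

The last term of $f_h$ is bounded by $2\chi\,|ha_s|(|ha_s|+|ha_h|)$, which tends to zero in measure. Hence
\[
f_h\approx f:=(v\otimes v-SF^T):(\nabla\varphi)(y,t).
\]
By (H2), (H4) and \eqref{inc}, there is $C_0$ depending only on $e$ such that
\[
|f_h|\le C_0\chi g_h,\qquad g_h:=I(v_s,U_s)+|h\omega_s|^2+d^j\approx I .
\]
Applying \eqref{Fatou} to $C_0\chi g_h\pm f_h\ge0$ gives
\begin{equation}\label{def}
\Big|\lim\int_Qf_h-\int_Q\av f\Big|\le C_0\Big(\limsup\int_Q\chi g_h-\int_Q\chi\av I\Big).
\end{equation}

We estimate the three parts of $g_h$. First, $\int I(v_s,U_s)\le E(t_j)$, so by (b)
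\[
\limsup\int_Q\chi I(v_s,U_s)\le\int_Q\chi\av I+\int_0^T\chi\cD .
\]
Second, \eqref{heat} gives $I(\mathbf W_h)-d^j-hr^j=I(v_h,U_h)$. This function is nonnegative and $\approx I$. By \eqref{Fatou} and (b),
\[
\limsup\int_Q\chi d^j\le\int_0^T\chi\cD .
\]
Third, \eqref{inc} and the uniform continuity of $\chi$ now give $\limsup\int_Q\chi|h\omega_s|^2\le2\int_0^T\chi\cD$.

Thus \eqref{dm} and \eqref{def} prove (d) with $K=4C_0$. This completes the proof of Theorem \ref{T1}.\qed

\medskip
The same construction also gives solutions of the type considered in \cite{CGT}, under our weaker hypotheses.

\begin{corollary}
Assume \textup{(H1)--(H5)} and $\theta\ge\underline\theta>0$, and omit $d^j$ from \eqref{heat}. Then subsequential limits satisfy \textup{(a)}, \textup{(b)} with $\le$, \textup{(c)} with equality, and \textup{(d)} with $E(t)-\int\av I$ in place of $\cD(t)$. For either version of the scheme, if $p\ge4$, then
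\[
\partial_t\Phi(\nabla y)=\partial_\alpha\Big(\frac{\partial\Phi}{\partial F_{i\alpha}}(\nabla y)\,\partial_ty_i\Big).
\]
\end{corollary}

\begin{proof}
Now $\int I(W^j)+\sum_{k<j}\int d^k=E(t_j)$. Hence $d^j$ and $|h\omega_s|^2$ tend to zero in $L^1(Q)$. This replaces \eqref{sqrtd} and the last two estimates of Step 4. Also $\partial_t\check\eta=r^j/\theta^j$ is equi-integrable, which gives equality in (c). The rest of the proof is unchanged.

The transport identities hold for smooth maps. They pass to the limit under mollification because $\nabla y\in L^4(Q)$ and $\partial_ty\in L^2(Q)$.
\end{proof}

\section{Weak--strong uniqueness}

From now on we assume (H6). The prefix $\delta$ denotes the difference from a comparison state, for example $\delta U=U-\bar U$.

\begin{lemma}\label{Lrel}
Let $\mathcal K\subset\cU$ be compact. The following hold uniformly for $\bar U\in\mathcal K$ and $U\in\cU$, with $\sH=\sH(U|\bar U)$.
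\begin{enumerate}
\item[(i)] For each $\eps>0$ there is $c>0$ such that $\sH\ge c|\delta U|^2$ if $|\delta U|\le\eps$, and $\sH\ge c\,e(U)$ if $|\delta U|\ge\eps$. Moreover,
\begin{equation}\label{dom}
|\delta F|^2+|\cof\delta F|^{3/2}+\min(|\delta\eta|^2,|\delta\eta|^{\ell_*})+|e(U|\bar U)|\le C\sH .
\end{equation}
\item[(ii)] In case \textup{(S)}, let $G=LF$ and $\bar G=\bar L\bar F$, with $L,\bar L$ in a bounded set. In case \textup{(R)}, let $G=\bar G$ lie in a bounded set, and put $L=\bar L=0$. Then
\[
\big|(S(U)-S(\bar U)):G-DS(\bar U)[\delta U]:\bar G\big|\le C\big(\sH+|L-\bar L|^2\big).
\]
\item[(iii)] Let $y,\bar y\in\cY$ and $\bar U=(\nabla\bar y,\bar\eta)\in C^1(\T;\mathcal K)$. Let $(\nu_x)$ be a Young measure on $\cU$ with $\av{\Phi(F)}=\Phi(\nabla y)$ and $\int\av e\le E_*$. Then
\[
\int\av{e(U|\bar U)}\ge\frac12\int\av\sH-C\|y-\bar y\|^2,
\]
where $C$ depends only on $\hat e$, $\mathcal K$, $E_*$ and $\|\bar U\|_{C^1}$.
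\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (H2), $|\Phi(F)|+\eta=o(e)$ as $e\to\infty$. So there is $k$ such that $\sH\ge e/2$ when $e(U)\ge k$. On the compact set $\{e\le k\}$, the segments from $(\Phi(\bar F),\bar\eta)$ to $(\Phi(F),\eta)$ stay in a compact subset of the convex domain of $\hat e$. There Taylor's formula and (H6) give $\sH\ge c|\delta U|^2$. Both lower bounds follow.

Fix $\eps_0>0$ such that the closed $\eps_0$-neighbourhood of $\mathcal K$ in $\M\times[0,\infty)$ lies in $\cU$. Call $U$ \emph{near} if $|\delta U|\le\eps_0$ and \emph{far} otherwise. Each term on the left of \eqref{dom} is $O(|\delta U|^2)$ for near $U$. By (H2) and \eqref{exp}, each is $O(e(U))$ for far $U$. This proves \eqref{dom}.

(ii) For near $U$, the expression equals
\[
S(U|\bar U):\bar G+(S(U)-S(\bar U)):(G-\bar G),
\]
and $|G-\bar G|\le C(|\delta F|+|L-\bar L|)$. For far $U$, (H4) gives $|S(U):G|\le Ce$, and the other terms are at most $C(1+|U|)\le Ce$. Now apply (i).

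(iii) Denote the arguments of $\hat e$ by $(F,Z,w,\eta)$. By \eqref{exp},
\[
e(U|\bar U)=\sH+\beta:\cof\delta F+b\det\delta F,
\]
where $b=\partial_w\hat e$ and $\beta=\partial_Z\hat e+b\bar F$ are evaluated at $(\Phi(\bar F),\bar\eta)$. Both are $C^1$ in $x$.

Put $z=y-\bar y$ and $H=\int\av\sH$, so that $H\le C$. The minors of $\delta F$ are affine functions of $\Phi(F)$. Hence $\av{\Phi(\delta F)}=\Phi(\nabla z)$. Jensen's inequality and \eqref{dom} give
\[
\|\nabla z\|+\|\cof\nabla z\|_{L^{3/2}}\le C(H^{1/2}+H^{2/3})\le CH^{1/2}.
\]
Apply \eqref{cof} and \eqref{MQY} to the periodic map $z$ and integrate by parts. We obtain
\[
\Big|\int\big(\beta:\cof\nabla z+b\det\nabla z\big)\Big|\le C\|z\|_{L^3}H^{1/2}.
\]
Finally, $\|z\|_{L^3}\le\eps\|\nabla z\|+C_\eps\|z\|$. For small $\eps$, the right side above is therefore at most $\frac12H+C\|z\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
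Put $z=y-\bar y$, $\bar S=S(\bar U)$ and $\bar\theta=\theta(\bar U)$. Note that $r=\bar\theta\,\partial_t\bar\eta$ is bounded.

\emph{The test function.} In case (S), $\bar y(\cdot,t)$ is a proper local diffeomorphism of $\R^3$, hence a diffeomorphism. Define $u\in C^2(\T_A\times[0,T])$ by $u(\bar y,t)=\bar v$. Set
\[
\phi=u(y,t),\qquad L=(\nabla u)(y,t),\qquad\dot\phi=(\partial_tu)(y,t)+Lv,\qquad G=LF,
\]
where $v$ and $F$ are the variables of the Young measure. With $\bar L=(\nabla u)(\bar y,t)$ we have $\nabla\bar v=\bar L\bar F$ and $|L-\bar L|\le C|z|$.

In case (R), set $\phi=\bar v$, $\dot\phi=\partial_t\bar v$ and $G=\nabla\bar v$. In both cases
\begin{equation}\label{phi}
\partial_t\phi=\av{\dot\phi},\quad\nabla\phi=\av G,\quad|\phi-\bar v|\le C|z|,\quad|\dot\phi-\partial_t\bar v|\le C(|z|+|\delta v|).
\end{equation}

\emph{The functional.} Define
\[
\cF=\int\av{\tfrac12|\delta v|^2+e(U|\bar U)-\delta v\cdot(\phi-\bar v)}+\cD+\Lambda\|z\|^2 .
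\]
By Lemma \ref{Lrel} and \eqref{phi}, we can fix $\Lambda$ so large that $c(X+\cD)\le\cF\le C(X+\cD)$. The classical solution satisfies $\frac d{dt}\int I(\bar v,\bar U)=\int r$. Expanding $\cF$ and using (b), we find
\[
\cF=\text{const}-\int\av{\delta v}\cdot\phi-\int\bar S:\nabla z-\int\bar\theta\av{\delta\eta}+\Lambda\|z\|^2 .
\]

\emph{Its evolution.} The next relations are meant in integrated form, from $0$ to a.e.\ $t$, with initial values given by the data and $\cD(0)=0$. They are obtained by multiplying the test functions by cutoffs in time. For the first, use (d) and subtract the classical momentum equation tested with $\phi$. For the second, use (a). For the third, use (c) with $\zeta=\bar\theta$. This gives
\begin{align*}
-\frac d{dt}\int\av{\delta v}\cdot\phi&\le\int\av{-\delta v\cdot\dot\phi+(S-\bar S):G}+C\cD,\\
-\frac d{dt}\int\bar S:\nabla z&=\int\av{\delta v\cdot\partial_t\bar v-\partial_t\bar S:\delta F},\\
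-\frac d{dt}\int\bar\theta\av{\delta\eta}&\le\int\av{r(1-\bar\theta/\theta)-\partial_t\bar\theta\,\delta\eta}.
\end{align*}
By the symmetry of $D^2e$,
\[
\partial_t\bar S:\delta F+\partial_t\bar\theta\,\delta\eta=DS(\bar U)[\delta U]:\nabla\bar v+\frac r{\bar\theta}D\theta(\bar U)[\delta U].
\]
Therefore
\begin{align*}
\frac{d\cF}{dt}\le{}&C\cD+\int\av{\delta v\cdot(2\Lambda z+\partial_t\bar v-\dot\phi)}
+\int\av{(S-\bar S):G-DS(\bar U)[\delta U]:\nabla\bar v}\\
&+\int\Big\langle r\Big(1-\frac{\bar\theta}\theta-\frac{D\theta(\bar U)[\delta U]}{\bar\theta}\Big)\Big\rangle .
\end{align*}
The first integral is at most $CX$ by \eqref{phi}, and so is the second by Lemma \ref{Lrel}(ii). The last integrand is $O(|\delta U|^2)$ for near $U$. For far $U$ it is at most $C(1+|U|)$, because $-r\bar\theta/\theta\le C$ by (H5). By Lemma \ref{Lrel}(i) it is at most $C\sH$.

Hence $\cF(t)\le\cF(0)+C\int_0^t\cF$ for a.e.\ $t$. Gronwall's inequality gives the estimate, and Lemma \ref{Lrel}(i) gives the uniqueness statement.
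\end{proof}

\section{The error estimate}

We prove Theorem \ref{T3}. To reach first order, we compare the iterates with a smooth sequence that satisfies the discrete kinematics \eqref{kin} exactly. Every consistency error is then multiplied by a difference of the two sequences.

\subsection*{Step 1: the comparison sequence}
Put $\tilde v^j=\bar v(t_j)$, $\tilde\eta^j=\bar\eta(t_j)$ and $\tilde y^0=y^0$. In step $j$ define
\begin{gather*}
\tilde a=\frac{\tilde v^{j+1}-\tilde v^j}h,\qquad\tilde w=\tilde v^j+2h\tilde a,\qquad\tilde B=\tfrac12\nabla\tilde w,\qquad\tilde\omega=(\tilde a,\tilde B),\\
\tilde y_s=\tilde y^j+s\tilde w,\qquad\tilde v_s=\tilde v^j+s\tilde a,\qquad\tilde U_s=(\nabla\tilde y_s,\tilde\eta^j),\qquad\tilde y^{j+1}=\tilde y_h .
\end{gather*}
These satisfy \eqref{kin}. Since $\bar y\in C^4$,
\begin{equation}\label{cons}
\|\tilde w-\bar v(t_j+s)\|_{C^2}+\|\tilde y_s-\bar y(t_j+s)\|_{C^2}\le Ch .
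\end{equation}
For small $h$, the $\tilde U_s$ therefore take values in a fixed compact subset of $\cU$ and are bounded in $C^1$. Put $\tilde S_s=S(\tilde U_s)$ and $f_s=\tilde a-\dv(\tilde S_s+h\tilde B)$. By \eqref{sys} and \eqref{cons},
\begin{equation}\label{res}
|f_s|\le Ch,\qquad\{\tilde\omega,\phi\}+\int\tilde S_s:\nabla\phi=\int f_s\cdot\phi\quad\text{for all }\phi\in H^1 .
\end{equation}
In this section $\delta$ denotes the difference from the tilde quantities, and $z_s=y_s-\tilde y_s$.

In case (R), put $\psi_s=0$. In case (S), put
\[
u_s=\tilde w\circ\tilde y_s^{-1},\qquad\psi_s=u_s(y_s)-u_s(\tilde y_s).
\]
In both cases $\phi_s=\tilde w+\psi_s$ is admissible in \eqref{EL}. By \eqref{cons}, the fields $u_s$ are bounded in $C^2$, and they are within $Ch$ in $C^1$ of the classical Eulerian velocity $u(\cdot,t_j)$. Writing $u_s(\tilde y_s+z)-u_s(\tilde y_s)=\int_0^1\nabla u_s(\tilde y_s+\tau z)z\,d\tau$, we obtain
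\begin{equation}\label{psi}
|\psi_s|\le C|z_s|,\qquad|\nabla\psi_s|\le C(|z_s|+|\nabla z_s|),\qquad|\psi_s-\psi_0|\le C(|z_s-z_0|+h|z_0|).
\end{equation}
For the same reason, the function $\psi_0$ of step $j+1$ differs from the function $\psi_h$ of step $j$ by at most $Ch|z_h|$.

Define
\begin{align*}
X_s&=\int\big(|\delta v_s|^2+\sH(U_s|\tilde U_s)+|z_s|^2\big),&D_s&=\int d_s[\delta\omega],\\
R_s&=\int\big(\tfrac12|\delta v_s|^2+e(U_s|\tilde U_s)\big),&\cF_s&=R_s-\int\delta v_s\cdot\psi_s+\Lambda\|z_s\|^2,
\end{align*}
with $D_0=0$. By Lemma \ref{Lrel} and the energy bound, we can fix $\Lambda$, independently of $h$ and $j$, so that $cX_s\le\cF_s\le CX_s$. Let $X^j$ and $\cF^j$ be the values at $s=0$ in step $j$. For $j=N$ they are defined from the final states, using the last $\psi_h$.

\subsection*{Step 2: the mechanical step}
Put
\[
M=h^2+\sup_{0\le s\le h}(X_s+D_s),
\]
which is finite by \eqref{id}. By \eqref{d}, $\|\delta\omega_s\|\le\sqrt{M/(sh)}$. Also $z_s-z_0=s\,\delta v_0+2sh\,\delta a_s$. Together with \eqref{dom}, \eqref{res} and \eqref{psi}, this gives
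\begin{equation}\label{bd}
\begin{gathered}
\|f_s\|+\|\delta v_s\|+\|z_s\|_{H^1}+\|\psi_s\|_{H^1}+\int_0^h\|\delta\omega_\sigma\|\,d\sigma\le C\sqrt M,\\
\|z_s-z_0\|+\|\psi_s-\psi_0\|\le Ch\sqrt M .
\end{gathered}
\end{equation}

Expand the quadratic form $P_s[v^j-\tilde v^j,\omega-\tilde\omega]$. Its mixed terms are the negative of
\[
\tilde a\cdot(sv^j+2sh\,a_s)+2sh\,B_s:\tilde B+\int_0^s\big(a_\sigma\cdot(\tilde v^j+2h\tilde a)+2hB_\sigma:\tilde B\big)d\sigma .
\]
By \eqref{kin}, the integral of this expression over $\T$ is $\{\tilde\omega,y_s-y^j\}+\int_0^s\{\omega_\sigma,\tilde w\}d\sigma$. Similarly, $\int P_s[\tilde v^j,\tilde\omega]=\{\tilde\omega,\tilde y_s-\tilde y^j\}$. By \eqref{P} and \eqref{id2},
\begin{equation}\label{A}
\Big[\int\big(\tfrac12|\delta v_\sigma|^2+e(U_\sigma)\big)\Big]_{\sigma=0}^{s}+D_s=-\{\tilde\omega,z_s-z_0\}-\int_0^s\{\omega_\sigma,\tilde w\}\,d\sigma .
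\end{equation}
Both entropies are constant within the step. Using the symmetry of $D^2e$, we have pointwise
\begin{multline}\label{B}
\big[e(\tilde U_\sigma)+De(\tilde U_\sigma)[\delta U_\sigma]\big]_{\sigma=0}^s\\
=\tilde S_s:\nabla(z_s-z_0)+\int_0^s\big(\tilde S_\sigma+DS(\tilde U_\sigma)[\delta U_0]\big):\nabla\tilde w\,d\sigma .
\end{multline}
Next, \eqref{EL} tested with $\phi_\sigma$ and \eqref{res} tested with $\psi_\sigma$ give
\begin{equation}\label{C}
-\{\omega_\sigma,\tilde w\}=\{\delta\omega_\sigma,\psi_\sigma\}+\int\big(S(U_\sigma):\nabla\phi_\sigma-\tilde S_\sigma:\nabla\psi_\sigma+f_\sigma\cdot\psi_\sigma\big).
\end{equation}
Subtract the integral of \eqref{B} from \eqref{A}. Insert \eqref{C}, and use \eqref{res} with $\phi=z_s-z_0$. The result is the exact identity
\[
R_s-R_0+D_s=T_1+T_2+T_3+T_4,
\]
where
\begin{align*}
T_1&=\int_0^s\!\!\int f_\sigma\cdot\psi_\sigma\,dx\,d\sigma-\int f_s\cdot(z_s-z_0),\\
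T_2&=\int_0^s\!\!\int\Big((S(U_\sigma)-\tilde S_\sigma):\nabla\phi_\sigma-DS(\tilde U_\sigma)[\delta U_\sigma]:\nabla\tilde w\Big)dx\,d\sigma,\\
T_3&=\int_0^s\!\!\int DS(\tilde U_\sigma)\big[(\nabla(z_\sigma-z_0),0)\big]:\nabla\tilde w\,dx\,d\sigma,\\
T_4&=\int_0^s\{\delta\omega_\sigma,\psi_\sigma\}\,d\sigma .
\end{align*}

By \eqref{bd}, $T_1=O(hM)$. By Lemma \ref{Lrel}(ii), $T_2=O(hM)$; in case (S) we take $L=\nabla u_\sigma(y_\sigma)$ and $\bar L=\nabla u_\sigma(\tilde y_\sigma)$. In $T_3$, the coefficient of $\nabla(z_\sigma-z_0)$ is bounded in $C^1(\T)$. Integrating by parts gives $|T_3|\le Ch^2\sqrt M\le ChM$.

In $T_4$, the part containing $h\,\delta B_\sigma$ is $O(hM)$. In the other part we may replace $\psi_\sigma$ by $\psi_0$ at cost $O(hM)$. Hence
\[
T_4=\int(\delta v_s-\delta v_0)\cdot\psi_0+O(hM)=\int(\delta v_s\cdot\psi_s-\delta v_0\cdot\psi_0)+O(hM).
\]
Since also $\|z_s\|^2-\|z_0\|^2=O(hM)$, we conclude that
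\begin{equation}\label{mech}
\cF_s+D_s\le\cF^j+ChM\qquad(0\le s\le h).
\end{equation}
Take the supremum over $s$. For small $h$ the last term can be absorbed, and
\begin{equation}\label{M}
M\le C(X^j+h^2).
\end{equation}

\subsection*{Step 3: the heating step}
The estimates in this step are pointwise in $x$. Put $\Delta=\eta^{j+1}-\eta^j$ and $\tilde\Delta=\tilde\eta^{j+1}-\tilde\eta^j$. For $\tau\in[0,1]$ let
\[
U(\tau)=U_h+(0,\tau\Delta),\qquad\tilde U(\tau)=\tilde U_h+(0,\tau\tilde\Delta),\qquad\tilde\theta^j=\int_0^1\theta(\tilde U(\tau))\,d\tau .
\]
Recall that $r$ is bounded. By \eqref{laws}, (H5), \eqref{sys} and \eqref{cons},
\begin{equation}\label{Del}
\theta^j\Delta=d^j+hr^j,\qquad\Delta\ge-Ch,\qquad\tilde\theta^j\tilde\Delta=hr^j+O(h^2),\qquad|\tilde\Delta|\le Ch .
\end{equation}
Differentiating in $\tau$ shows that the change of relative energy is
\begin{equation}\label{Gam}
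\Gamma:=\big[e(U(\tau)|\tilde U(\tau))\big]_{\tau=0}^1=(\theta^j-\tilde\theta^j)\Delta-\tilde\Delta\int_0^1D\theta(\tilde U(\tau))[\delta U(\tau)]\,d\tau .
\end{equation}
Put
\[
\hat d=d_h[\delta\omega],\qquad m=|\delta U(0)|+|\delta U(1)|,\qquad\sH_*=\sH(U(0)|\tilde U(0))+\sH(U(1)|\tilde U(1)).
\]
The square root of $d_h[\cdot]$ is a seminorm, and $d_h[\tilde\omega]\le Ch^2$. Therefore
\begin{equation}\label{semi}
\sqrt{d^j}\le\sqrt{\hat d}+Ch .
\end{equation}
We claim that
\begin{equation}\label{claim}
\Gamma\le(1+h)\hat d+Ch(\sH_*+h^2).
\end{equation}

Suppose first that $m\le\eps$, with $\eps$ small. Then $\theta^j\ge c$ and $|\theta^j-\tilde\theta^j|\le Cm$. The integral in \eqref{Gam} equals $\theta^j-\tilde\theta^j+O(m^2)$. By \eqref{Del}, $|\Delta-\tilde\Delta|\le C(d^j+hm+h^2)$. With \eqref{semi} we get
\[
\Gamma=(\theta^j-\tilde\theta^j)(\Delta-\tilde\Delta)+O(hm^2)\le C_1m(\hat d+hm+h^2),
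\]
where $C_1$ does not depend on small $\eps$. Fix $\eps$ with $C_1\eps\le1$. Since $m^2\le C\sH_*$ and $2mh^2\le h(m^2+h^2)$, \eqref{claim} follows.

Suppose next that $m>\eps$. Lemma \ref{Lrel}(i) and (H2) give $1+m\le C\sH_*$. By \eqref{Gam} and \eqref{Del},
\[
\Gamma\le d^j+hr^j-\tilde\theta^j\Delta+Chm\le d^j+Ch(1+m).
\]
By \eqref{semi}, $d^j\le(1+h)\hat d+Ch$. This proves \eqref{claim} in the second case.

\subsection*{Step 4: conclusion}
We have $\int\hat d=D_h\le M$ and $\int\sH_*\le M+X^{j+1}$. The change of $\psi$ between consecutive steps changes $\cF$ by $O(hM)$. By \eqref{claim}, \eqref{mech} and \eqref{M},
\[
\cF^{j+1}\le\cF_h+D_h+Ch(M+X^{j+1})\le\cF^j+Ch(\cF^j+\cF^{j+1}+h^2).
\]
Since $\cF^0=0$, the discrete Gronwall inequality gives $\max_jX^j\le Ch^2$ for small $h$.

The bounds for $v$ and $y$ follow from \eqref{dom} and \eqref{cons}. For $\eta$, split $\T$ into $\{|\delta\eta|\le1\}$ and its complement. Then \eqref{dom} gives $\|\delta\eta\|_{L^{\ell_*}}\le C(h+h^{2/\ell_*})\le Ch$.

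It remains to prove the lower bound. Let $r=0$, so that $\bar\eta(T)=\eta^0$. By \eqref{kin} and \eqref{d}, $\sqrt{d^j}\ge\frac12|\nabla y^{j+1}-\nabla y^j|$. Also $\sum_j\int\theta^j\le C/h$. By \eqref{laws} and the Cauchy--Schwarz inequality,
\[
\int(\eta^N-\bar\eta(T))=\sum_j\int\frac{d^j}{\theta^j}\ge\frac{\big(\sum_j\int\sqrt{d^j}\big)^2}{\sum_j\int\theta^j}\ge ch\,\|\nabla y^N-\nabla y^0\|_{L^1}^2 .
\]
By the upper bound, the last norm tends to $\|\nabla\bar y(T)-\nabla\bar y(0)\|_{L^1}>0$. This completes the proof of Theorem \ref{T3}.\qed

\end{document}
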